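# A short proof of the vanishing dissipation limit for the Navier–Stokes–Fourier system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feireisl estimated the relative energy between a weak solution of the Navier–Stokes–Fourier system with complete slip and a classical solution of the Euler system. We give a short proof of his theorem, starting from the definition of a weak solution. Two exact identities replace the coercivity lemma, the splitting into essential and residual parts, and the linearisation of pressure and entropy. The same proof gives a sharper estimate.

## 1. Setting and results

### 1.1. Hypotheses

Let $\Omega\subset\mathbb R^3$ be a bounded smooth domain with outer normal $n$, and let $a,\nu,\omega,\lambda>0$. With $Z=\rho\theta^{-3/2}$, the pressure, internal energy and entropy are given by
$$
p_M=\theta^{5/2}P(Z),\qquad \rho e_M=\tfrac32p_M,\qquad s_M=S(Z),
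$$
$$
p=p_M+\tfrac a3\theta^4,\qquad \rho e=\rho e_M+a\theta^4,\qquad \rho s=\rho s_M+\tfrac{4a}3\theta^3 .
$$
Here $P\in C^1[0,\infty)$, $P(0)=0$, $P'>0$ on $[0,\infty)$, and $P(Z)/Z^{5/3}\to P_\infty\in(0,\infty)$ as $Z\to\infty$. Moreover,
$$
S'(Z)=-\frac32\,\frac{\frac53P(Z)-ZP'(Z)}{Z^2},\qquad 0<-S'(Z)\le \frac CZ,\qquad \lim_{Z\to\infty}S(Z)=0. \tag{1}
$$
Thus $S>0$, and Gibbs' relation $\theta\,ds_M=de_M+p_M\,d(1/\rho)$ holds. The products $\rho s_M$ and $\rho s_M^2$ extend continuously by zero to $\rho=0$.

Put $\mathbb Du=\nabla u+\nabla u^{T}-\frac23(\operatorname{div}u)\mathbb I$. The viscous stress, heat flux and entropy production are
$$
\mathbb S=\mathbb S(\theta,\nabla u)=\nu\big[\mu(\theta)\mathbb Du+\eta(\theta)(\operatorname{div}u)\mathbb I\big],\qquad q=-\omega\kappa(\theta)\nabla\theta,\qquad \sigma=\frac{\mathbb S:\nabla u}{\theta}-\frac{q\cdot\nabla\theta}{\theta^2},
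$$
where
$$
c(1+\theta)\le\mu\le C(1+\theta),\qquad 0\le\eta\le C(1+\theta),\qquad c(1+\theta^3)\le\kappa\le C(1+\theta^3). \tag{2}
$$
All these conditions follow from the hypotheses of [F, Section 2].

We use the weak solutions of [F] and [FN1, Chapter 2], with complete slip, no heat flux through $\partial\Omega$, and damping force $-\lambda u$. They have $\rho\ge0$ and $\theta>0$ a.e., and $u\in L^2(0,T;H^1)$ with $u\cdot n=0$ on $\partial\Omega$. Write
$$
L=\partial_t+u\cdot\nabla,\qquad \int=\int_\Omega dx,\qquad \iint=\int_0^\tau\!\!\int_\Omega dx\,dt .
$$
The weak formulation gives, for a.a. $\tau\in(0,T)$,
$$
\Big[\int\rho\varphi\Big]_0^\tau=\iint\rho\,L\varphi, \tag{W1}
$$
$$
\Big[\int\rho u\cdot V\Big]_0^\tau=\iint\big(\rho u\cdot LV+p\operatorname{div}V-\mathbb S:\nabla V-\lambda u\cdot V\big), \tag{W2}
$$
$$
\Big[\int\rho s\,\psi\Big]_0^\tau\ge\iint\Big(\rho s\,L\psi+\frac q\theta\cdot\nabla\psi+\sigma\psi\Big), \tag{W3}
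$$
$$
\Big[\int\big(\tfrac12\rho|u|^2+\rho e\big)\Big]_0^\tau\le-\lambda\iint|u|^2 . \tag{W4}
$$
The test functions belong to $C^1([0,T]\times\overline\Omega)$, with $\psi\ge0$ and $V\cdot n=0$ on $\partial\Omega$, and all terms are integrable. The values at time zero are given by initial data satisfying
$$
\rho_0,\theta_0>0\ \text{ a.e.},\qquad \|\rho_0\|_\infty+\|\theta_0\|_\infty+\|u_0\|_\infty\le D .
$$

Let $(r,\Theta,U)\in C^1([0,T]\times\overline\Omega)$, with $r,\Theta>0$ and $U\cdot n=0$ on $\partial\Omega$, be a classical solution of the complete Euler system. Set $\Pi=p_M(r,\Theta)$ and $\Sigma=s_M(r,\Theta)$, and let a dot denote $\partial_t+U\cdot\nabla$. The Euler system then reads
$$
\dot r=-r\operatorname{div}U,\qquad r\dot U=-\nabla\Pi,\qquad \dot\Sigma=0. \tag{3}
$$
With $H_\Theta(\rho,\theta)=\rho e-\Theta\rho s$, the relative energy is
$$
\mathcal E=\int\Big(\tfrac12\rho|u-U|^2+H_\Theta(\rho,\theta)-\partial_\rho H_\Theta(r,\Theta)(\rho-r)-H_\Theta(r,\Theta)\Big).
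$$

Constants $c,C>0$ may depend on $\Omega$, $T$, $D$, the constitutive functions and, as in [F, Remark 3.2], the Euler solution. They never depend on $a,\nu,\omega,\lambda$.

### 1.2. Known results

**Theorem 1** (Feireisl [F, Theorem 3.1]). *For all $a,\nu,\omega,\lambda>0$ and a.a. $\tau\in(0,T)$,*
$$
\mathcal E(\tau)\le C\big(\mathcal E(0)+\varepsilon\big),\qquad 
\varepsilon:=\max\Big\{a,\ \nu,\ \omega,\ \lambda,\ \frac{\nu}{\sqrt a},\ \frac\omega a,\ \Big(\frac a{\sqrt{\nu^3\lambda}}\Big)^{1/3}\Big\}.
$$

In [F] the constant also depends on a lower bound $M$ for the total mass. We do not need this bound.

The proof in [F] follows the relative entropy method of Dafermos [Da] and DiPerna [Di]. It rests on four ingredients:

1. the general relative energy inequality, quoted from [FN2];
2. a two-regime coercivity lemma for $\mathcal E$, quoted from [FN1];
3. separate uniform bounds on the dissipation, combined with a density-weighted Korn–Poincaré inequality;
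4. a splitting of the remainder into essential and residual parts, followed by a long chain of Taylor expansions of $p_M$ and $s_M$.

I know of no other proof of this estimate. Later papers treat related problems. Wang and Zhu [WZ] consider no-slip boundaries under conditions of Kato type. Březina and Feireisl [BF] pass to the limit through measure-valued solutions. Feireisl, Klingenberg and Markfelder [FKM] prove convergence without damping for a suitably chosen $P$. For viscosities as in (2), their regime is $a\approx\nu^2$, $\omega/a^{3/4}\to0$; their theorem states no rate, and they also use ingredients 1 and 2 and the splitting. Faile, Lacroix-Violet and Vasseur [FLV] treat possibly discontinuous entropy waves for adiabatic exponents $\gamma>2$.

### 1.3. What is new

The proof below uses none of the ingredients 1–4. It is based on two identities, (8) and (11). The first reduces the coercivity we need to the convexity of one function of one variable. The second computes the inviscid remainder exactly, so nothing has to be linearised.

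Apart from the inequalities of Hölder, Young, Sobolev and Gronwall, we use only the elementary Korn inequality
$$
\|v\|_{H^1}\le C\big(\|\mathbb Dv\|_2+\|v\|_2\big)\qquad\text{for } v\in H^1,\ v\cdot n|_{\partial\Omega}=0. \tag{K}
$$
Its proof, an integration by parts, is recalled in the Appendix.

We obtain Theorem 1 from the following sharper statement.

**Theorem 2.** *If $a\le1$, $\nu\le\lambda$ and $a^2\le\nu^3\lambda$, then for a.a. $\tau\in(0,T)$,*
$$
\mathcal E(\tau)\le C\Big(\mathcal E(0)+a+\lambda+\frac{\nu^2}a+\frac{\omega^4}{a^3}\Big).
$$

Section 2 proves both theorems. Section 3 is not needed for them. It deduces convergence in norm, and shows that for $\varepsilon\le1$ all three quotients can be deleted from the bound in Theorem 1.

**Credit for ideas.** The absorption of the dissipative terms and the $L^2$–$L^6$ interpolation of the velocity are taken from [F]. The choice of test functions is the usual one, as in [FN2]. Identity (8) is a form of the splitting of available energy into elastic and potential parts, known in geophysical fluid dynamics [A, T]. Identity (11) extends the familiar fact that, for an isentropic gas, the relative pressure is $\gamma-1$ times the relative internal energy.

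## 2. Proof of Theorems 1 and 2

Let $w=u-U$, and let $G=\frac52\Pi/r-\Theta\Sigma$ be the Gibbs free energy of the Euler solution. Gibbs' relation gives
$$
\partial_\rho H_\Theta(r,\Theta)=G,\qquad \nabla\Pi=r(\nabla G+\Sigma\nabla\Theta). \tag{4}
$$
Since $H_\Theta(r,\Theta)=rG-\Pi-\frac a3\Theta^4$, we have
$$
\begin{aligned}
\mathcal E&=\int\Big(\big(\tfrac12\rho|u|^2+\rho e\big)+\rho\big(\tfrac12|U|^2-G\big)-\rho u\cdot U-\rho s\,\Theta+\Pi+\tfrac a3\Theta^4\Big)\\
&=\int\big(\tfrac12\rho|w|^2+F+R\big),
\end{aligned} \tag{5}
$$
where
$$
F=\tfrac32p_M+\Pi-\rho(G+\Theta s_M),\qquad R=a\big(\theta^4-\tfrac43\Theta\theta^3+\tfrac13\Theta^4\big).
$$
By Young's inequality,
$$
R\ge0,\qquad a\theta^4\le 2R+Ca. \tag{6}
$$

Since $P(Z)\le C(1+Z^{5/3})$, the initial energy is at most $C(1+a)$. Conservation of mass, (W4), and the first line of (5) with $\rho s\ge0$ give
$$
\int\big(\rho+\rho|u|^2+p_M+a\theta^4\big)\le C(1+a),\qquad \mathcal E\le C(1+a) \tag{7}
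$$
for a.a. times. No other a priori bound is needed.

### Step 1. The relative energy controls the entropy

**Lemma.** $\ F\ge c\,\rho\,(s_M-\Sigma)^2$.

*Proof.* If $\rho=0$, then $F=\Pi>0$, so assume $\rho>0$. Define $h$ on the range of $S$ by
$$
h(S(Z))=\frac52\,\frac{P(Z)^{3/5}}{Z}.
$$
Differentiating and using (1), we get
$$
h'(S(Z))=P(Z)^{-2/5},\qquad h''(S(Z))=\frac{2P'(Z)}{5P(Z)^{7/5}\,|S'(Z)|}\ge c\,\frac{ZP'(Z)}{P(Z)^{7/5}} .
$$
The last expression is positive and continuous on $(0,\infty)$. It tends to $\infty$ as $Z\to0$, because $P(0)=0<P'(0)$. It is therefore bounded away from zero on every interval $(0,Z_*]$. Choosing $Z_*$ with $S(Z_*)=\frac12\min\Sigma$, we see that $h''>0$ everywhere and $h''(\xi)\ge c$ for $\xi\ge\frac12\min\Sigma$.

The formulas for $h$ and $h'$ give
$$
\rho h(s_M)=\tfrac52p_M^{3/5},\qquad \Pi^{2/5}h(\Sigma)=G+\Theta\Sigma,\qquad \Pi^{2/5}h'(\Sigma)=\Theta .
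$$
Hence
$$
F=\Big[\tfrac32p_M+\Pi-\tfrac52p_M^{3/5}\Pi^{2/5}\Big]+\Pi^{2/5}\rho\,\Big[h(s_M)-h(\Sigma)-h'(\Sigma)(s_M-\Sigma)\Big]. \tag{8}
$$
The first bracket is nonnegative by Young's inequality. The second equals
$$
(s_M-\Sigma)^2\int_0^1(1-y)\,h''\big((1-y)\Sigma+ys_M\big)\,dy .
$$
Since $s_M>0$, the argument of $h''$ is at least $\Sigma/2$ for $y\le\frac12$. So the integral is at least $c$. ∎

In particular, all three terms in the second line of (5) are nonnegative.

### Step 2. The exact remainder

By (3), $\Sigma$ is constant along the particle paths of $U$, and hence so is $Y=r\Theta^{-3/2}$. We have
$$
\Theta=(r/Y)^{2/3},\qquad G=\Theta\Big(\frac{5P(Y)}{2Y}-S(Y)\Big),\qquad \Pi=\Theta^{5/2}P(Y).
$$
Along each path, $\Theta$ and $G$ are thus constant multiples of $r^{2/3}$, and $\Pi$ is a constant multiple of $r^{5/3}$. With (3) and (4), this gives
$$
\dot\Theta=-\tfrac23\Theta\operatorname{div}U,\quad \dot G=-\tfrac23G\operatorname{div}U,\quad \dot\Pi=-\tfrac53\Pi\operatorname{div}U,\quad \dot U=-\nabla G-\Sigma\nabla\Theta . \tag{9}
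$$
Since $U\cdot n=0$, it follows that $\frac d{dt}\int\Pi=\int(\dot\Pi+\Pi\operatorname{div}U)=-\frac23\int\Pi\operatorname{div}U$.

Now follow the first line of (5). Add (W4) and (W1) with $\varphi=\frac12|U|^2-G$. Subtract (W2) with $V=U$ and (W3) with $\psi=\Theta$. Finally add the increment of $\int(\Pi+\frac a3\Theta^4)$. The result is
$$
\mathcal E(\tau)-\mathcal E(0)+\iint\big(\Theta\sigma+\lambda|u|^2\big)\le\iint\big(Q_{\rm gas}+Q_{\rm rad}+Q_{\rm dis}\big), \tag{10}
$$
where
$$
\begin{aligned}
Q_{\rm gas}&=-\rho w\cdot LU-\rho\,LG-\rho s_M\,L\Theta-\big(p_M+\tfrac23\Pi\big)\operatorname{div}U,\\
Q_{\rm rad}&=-\tfrac a3\theta^4\operatorname{div}U-\tfrac{4a}3\theta^3L\Theta+\tfrac{4a}3\Theta^3\partial_t\Theta,\\
Q_{\rm dis}&=\mathbb S:\nabla U-\frac q\theta\cdot\nabla\Theta+\lambda u\cdot U .
\end{aligned}
$$
Insert $Lf=\dot f+w\cdot\nabla f$ and (9) into $Q_{\rm gas}$. The two terms $\pm\rho w\cdot\nabla G$ cancel, and the coefficient of $\operatorname{div}U$ is exactly $-\frac23F$:
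$$
Q_{\rm gas}=-\rho\,w\cdot(w\cdot\nabla)U-\rho(s_M-\Sigma)\,w\cdot\nabla\Theta-\tfrac23F\operatorname{div}U . \tag{11}
$$
By the Lemma, $|Q_{\rm gas}|\le C(\rho|w|^2+F)$. Therefore
$$
\int Q_{\rm gas}\le C\mathcal E. \tag{12}
$$

### Step 3. Dissipation and radiation

Assume the hypotheses of Theorem 2, and put
$$
X=a\int(1+\theta)^4,\qquad N=\int\big(\Theta\sigma+\lambda|u|^2\big).
$$
By (7), (6) and (2), respectively,
$$
X\le C,\qquad X\le C(\mathcal E+a),\qquad \nu\|\mathbb Du\|_2^2+\lambda\|u\|_2^2\le CN. \tag{13}
$$

*Dissipation.* The bilinear form $\mathbb S(\theta,\nabla u):\nabla U=\nu\big(\frac\mu2\,\mathbb Du:\mathbb DU+\eta\operatorname{div}u\operatorname{div}U\big)$ is symmetric and nonnegative. The Cauchy–Schwarz inequality therefore gives
$$
Q_{\rm dis}\le\tfrac12\big(\Theta\sigma+\lambda|u|^2\big)+\frac{\theta}{2\Theta}\,\mathbb S(\theta,\nabla U):\nabla U+\frac{\omega\kappa(\theta)}{2\Theta}|\nabla\Theta|^2+\frac\lambda2|U|^2 .
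$$
By (2), the last three terms are at most $C\big(\nu(1+\theta)^2+\omega(1+\theta)^3+\lambda\big)$. By Young's inequality,
$$
\nu(1+\theta)^2+\omega(1+\theta)^3\le2a(1+\theta)^4+\frac{\nu^2}a+\frac{\omega^4}{a^3}. \tag{14}
$$
Hence
$$
\int Q_{\rm dis}\le\tfrac12N+C\Big(X+\lambda+\frac{\nu^2}a+\frac{\omega^4}{a^3}\Big). \tag{15}
$$

*Radiation.* Since $\nu\le\lambda$, Sobolev's inequality, (K) and (13) give $\|u\|_6^2\le CN/\nu$. Also $\|u\|_2^2\le N/\lambda$. As $a^2\le\nu^3\lambda$, we get
$$
\|u\|_4\le\|u\|_6^{3/4}\|u\|_2^{1/4}\le C(\nu^3\lambda)^{-1/8}N^{1/2}\le Ca^{-1/4}N^{1/2}.
$$
Clearly $|Q_{\rm rad}|\le Ca(1+\theta)^4+Ca\theta^3|u|$. Hölder's inequality, Young's inequality and $X\le C$ now give
$$
\int Q_{\rm rad}\le CX+Ca^{1/4}X^{3/4}\|u\|_4\le CX+CX^{3/4}N^{1/2}\le\tfrac12N+CX. \tag{16}
$$

### Step 4. Conclusion

*Proof of Theorem 2.* Insert (12), (15) and (16) into (10). The terms containing $N$ cancel. Since $X\le C(\mathcal E+a)$,
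$$
\mathcal E(\tau)\le\mathcal E(0)+C\int_0^\tau\Big(\mathcal E+a+\lambda+\frac{\nu^2}a+\frac{\omega^4}{a^3}\Big)dt .
$$
The function $\mathcal E$ is nonnegative and, by (7), bounded. Gronwall's lemma finishes the proof. ∎

*Proof of Theorem 1.* If $\varepsilon>1$, then (7) gives $\mathcal E(\tau)\le C(1+a)\le2C\varepsilon$.

If $\varepsilon\le1$, then $a\le1$ and $\nu^4\le a^2\le\nu^3\lambda$, so $\nu\le\lambda$. Theorem 2 applies, and
$$
a+\lambda+\frac{\nu^2}a+\frac{\omega^4}{a^3}\le2\varepsilon+\varepsilon^2+a\varepsilon^4\le4\varepsilon .
$$
This proves the theorem. ∎

## 3. Two complements

**Proposition 3.** *The following hold for a.a. $\tau\in(0,T)$.*

*(i) For all values of the parameters,*
$$
\int\big(\rho|u-U|^2+|\rho-r|^{5/3}+\rho|\theta-\Theta|\big)(\tau)\le C\big(\mathcal E(\tau)+\mathcal E(\tau)^{1/2}\big).
$$

*(ii) If $\varepsilon\le1$, then $\mathcal E(\tau)\le C\big(\mathcal E(0)+a+\nu+\omega+\lambda\big)$.*

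For $a\le1$, uniform convergence of the initial data implies $\mathcal E(0)\to0$. Part (i) and Theorem 1 therefore also give the convergence statement [F, Corollary 3.1].

*Proof.* Young's inequality gives $\frac12p_M+2\sqrt{p_M\Pi}\ge\frac52p_M^{3/5}\Pi^{2/5}$. So the first bracket in (8) is at least $(\sqrt{p_M}-\sqrt\Pi)^2$, a refinement known from [KM]. Thus
$$
F\ge(\sqrt{p_M}-\sqrt\Pi)^2+c\rho(s_M-\Sigma)^2. \tag{17}
$$
The positive continuous function $P(Z)/(Z+Z^{5/3})$ has positive limits at $0$ and $\infty$. Hence
$$
\rho\theta+\rho^{5/3}\le Cp_M\le C(1+F). \tag{18}
$$

The definition of $F$ can be rewritten as
$$
\frac{5\Pi}{2r}(\rho-r)=\tfrac32(p_M-\Pi)-\Theta\rho(s_M-\Sigma)-F .
$$
By (17) and (18), this gives $|\rho-r|\le C\sqrt F$ wherever $F\le1$. For small $F$ we then have $\rho\ge r/2$, and so $|s_M-\Sigma|\le C\sqrt F$. Since $\theta=(\rho/S^{-1}(s_M))^{2/3}$ is a $C^1$ function of $(\rho,s_M)$, there is a constant $c_0\in(0,1]$ such that
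$$
|\rho-r|+|\theta-\Theta|\le C\sqrt F\qquad\text{wherever }F\le c_0. \tag{19}
$$

(i) Use (19) where $F\le c_0$ and (18) where $F>c_0$. This gives $|\rho-r|^{5/3}+\rho|\theta-\Theta|\le C(F+\sqrt F)$. Now integrate and use (5).

(ii) Where $F\le c_0$, the temperature is bounded by (19), so the left side of (14) is at most $C(\nu+\omega)$. Where $F>c_0$, the assumption $\varepsilon\le1$ gives $\nu^2/a+\omega^4/a^3\le2\le CF$. So the two quotients in (14) may be replaced by $C(\nu+\omega+F)$. Since $\int F\le\mathcal E$, Steps 3 and 4 give the claim. ∎

## Appendix. Proof of (K)

The argument is classical; compare [DV]. Extend $n$ smoothly to $\overline\Omega$. Let $v$ be smooth and tangent to $\partial\Omega$, so that $n\cdot(v\cdot\nabla)v=-v\cdot(v\cdot\nabla)n$ on $\partial\Omega$. Integrate the identity
$$
\tfrac12|\mathbb Dv|^2=|\nabla v|^2+\tfrac13(\operatorname{div}v)^2+\operatorname{div}\big[(v\cdot\nabla)v-v\operatorname{div}v\big].
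$$
Using also $\int_{\partial\Omega}|v|^2=\int\operatorname{div}(|v|^2n)$, we obtain
$$
\|\nabla v\|_2^2\le\tfrac12\|\mathbb Dv\|_2^2+C\int_{\partial\Omega}|v|^2\le\tfrac12\|\mathbb Dv\|_2^2+C\|v\|_2\|v\|_{H^1}.
$$
Young's inequality gives (K) for such $v$.

For a general tangent field $v\in H^1$, take smooth $v_k\to v$ and $\phi_k\in C_c^\infty(\Omega)$ with $\phi_k\to v\cdot n$, both in $H^1$. The smooth tangent fields $v_k+(\phi_k-v_k\cdot n)n$ converge to $v$ in $H^1$, so (K) holds for $v$. ∎
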